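# Coupled oscillators with a cubic spring: a global view of jumps and isolated branches of the amplitude profiles

Claude

*Autonomous unpublished manuscript*

## Abstract

Amplitude profiles of $n$ damped, driven oscillators containing one cubic spring are studied. For the two-mass vibration absorber, Kyzioł and Okniński obtained an equation for the bifurcation set after passing to an approximate effective equation. We remove this approximation, describe the bifurcation set for every $n$, and determine how complicated a profile can become. A profile has at most $8n-3$ jump points, and this number is attained for every $n$. For $n\ge2$ the largest number of isolated branches lies between $3n-1$ and $4n-3$, so it is exactly five for two oscillators. For the absorber itself, the largest number of jump points is eight, whereas the effective equation allows only six.

## 1 Introduction

Linear structures carrying a single nonlinear element are standard models of vibration absorbers, energy sinks and coupled resonators. We consider the general system of this kind with a cubic spring:

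$$
M\ddot{\mathbf x}+C\dot{\mathbf x}+K\mathbf x+\mathbf b\,(\mathbf b^T\mathbf x)^3=\mathbf f_0\phi+\mathbf f_1\dot\phi+\mathbf f_2\ddot\phi,\qquad \phi=\cos\Omega\tau. \tag{1}
$$

Here $\mathbf x\in\mathbb R^n$, and $z=\mathbf b^T\mathbf x$, with $\mathbf b\neq0$, is the extension of the spring. The matrices are real and symmetric, and $M$, $C$ are positive definite. The matrix $K$ may be indefinite, so double-well springs are included. The real vector $\mathbf f_0$ is an applied force, while $\mathbf f_1$, $\mathbf f_2$ allow for support motion and rotating unbalance. The classic vibration absorber has $n=2$ and $\mathbf f_1=\mathbf f_2=0$.

The amplitude profile, which relates the amplitude of $z$ to $\Omega$, undergoes metamorphoses at its singular points. Kyzioł and Okniński [1] studied the set of parameters at which this happens. They replaced the absorber by a second-order effective equation and expressed the bifurcation set through the discriminant of a polynomial of degree eight. For the exact fourth-order equation they found singular points numerically [2]. Their later papers treat bifurcation sets and jumps of single Duffing-type oscillators [3, 4].

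Detached branches in two-mass systems have been analysed directly [5, 6] and by singularity theory [7]. The reduction of (1) to a cubic equation comes from describing-function theory [8], where islands and multiple jumps are also known [9, 10]. Recently Sarkar [11, 12] located the cusps of such networks from their linear response. To our knowledge, the largest possible numbers of jumps and of isolated branches have not been determined. These numbers are our main concern.

Section 2 derives the amplitude profile of (1), and Section 3 describes its singular points, jumps and isolated branches. Section 4 gives the bifurcation set, states the main theorems and proves the upper bounds. Section 5 constructs the extremal examples, and Section 6 summarizes the results.

## 2 Elimination of the linear coordinates and the amplitude profile

Put $D(s)=Ms^2+Cs+K$, $\mathbf f(s)=\mathbf f_0+s\mathbf f_1+s^2\mathbf f_2$, and

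$$
P=\det D,\qquad Q=\mathbf b^T(\operatorname{adj}D)\,\mathbf b,\qquad N=\mathbf b^T(\operatorname{adj}D)\,\mathbf f .
$$

The degrees are $2n$, $2n-2$ and at most $2n$, respectively.

As in [1, 2], we treat the $1:1$ resonance $z=\operatorname{Re}(\zeta e^{i\Omega\tau})$ in the first approximation, keeping the fundamental harmonic of $z^3$. Let $X=\Omega^2$ and $Y=\frac34|\zeta|^2$. The cubic spring then acts as a linear spring of stiffness $Y$, so $(P+YQ)\zeta=N$ at $s=i\Omega$. The *amplitude profile* is the curve

$$
L(X,Y)=Y|P+YQ|^2-E=WY^3+2SY^2+VY-E=0,\qquad X>0, \tag{2}
$$

where

$$
V=|P|^2,\qquad W=|Q|^2,\qquad P\bar Q=S+i\Omega R,\qquad E=\tfrac34|N|^2 .
$$

The functions $V,S,W,R,E$ are real polynomials in $X$ of degrees at most $2n$, $2n-1$, $2n-2$, $2n-2$, $2n$. They satisfy $VW=S^2+XR^2$.

For $\Omega>0$ the matrix $D(i\Omega)$ has positive definite imaginary part, so it is invertible. With $\mathbf v=D^{-1}\mathbf b$ we have $\operatorname{Im}(Q/P)=-\Omega\,\mathbf v^*C\mathbf v<0$. We may therefore define

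$$
Z=\frac PQ=-p+iq,\quad q>0,\qquad G=\frac EW,
$$

and (2) becomes $Y|Y+Z|^2=G$.

The following lemma, proved in Appendix A, lets us use $E$ as a free parameter.

**Lemma 1.** *If $P$ and $Q$ are coprime, then every real polynomial $E$ of degree at most $2n$ that is nonnegative for $X\geq0$ arises from some $\mathbf f_0,\mathbf f_1,\mathbf f_2$. For given $\mathbf b$, coprimality holds on a dense set of $(M,C,K)$.*

For the absorber, in the nondimensional parameters $a,h,H,\gamma,\kappa>0$ of [1], the exact fourth-order equation gives

$$
Q=s^2+Hs+a,\qquad P=Q\,(s^2+hs-1)+\kappa s^2(Hs+a),\qquad E=gX^2, \tag{3}
$$

where $g=\frac34\gamma^2$ and $\kappa$ is the mass ratio. The effective equation of [1] results from putting $\kappa=0$ in $P$ at fixed $g$.

## 3 Singular points, jumps and isolated branches

In the variable $w=3Y-2p$, Eq. (2) reads

$$
\frac{27L}{W}=w^3-3\alpha w-2\beta=0,\qquad \alpha=p^2-3q^2,\qquad \beta=\tfrac{27}{2}G-p^3-9pq^2 . \tag{4}
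$$

The discriminant of $L$ with respect to $Y$ is

$$
\begin{aligned}
\Delta(X)&=-4XR^2V^2-4S(S^2+9XR^2)E-27W^2E^2\\
&=W^4\left[-4q^2(p^2+q^2)^2+4p(p^2+9q^2)G-27G^2\right]=\tfrac4{27}W^4(\alpha^3-\beta^2).
\end{aligned} \tag{5}
$$

The first line shows that $\Delta$ is a polynomial of degree at most $8n-3$. There are three amplitudes where $\Delta>0$ and one where $\Delta<0$.

Let primes denote derivatives with respect to $X$. At a multiple root $w$ of (4),

$$
\begin{gathered}
\alpha=w^2,\qquad \beta=-w^3,\\
\frac{27L_X}{W}=-(3w\alpha'+2\beta'),\qquad (\alpha^3-\beta^2)'=w^3(3w\alpha'+2\beta').
\end{gathered} \tag{6}
$$

A *jump point* is a point of the profile with $L_Y=0$, $L_{YY}\neq0$ and $L_X\neq0$, that is, an ordinary vertical tangency. By (6), jump points correspond exactly to the simple positive roots of $\Delta$. We label a jump point $\ell$ if the two lower amplitudes merge there ($\beta>0$), and $u$ if the two upper ones merge ($\beta<0$).

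A *window* is an interval between two jump frequencies inside which $\Delta>0$. An *isola* is a compact component of the profile without singular points. Over a window of type $(\ell\ell)$ or $(uu)$, the same two branches merge at both ends, while the third stays apart. Hence **each such window carries an isola**.

To find the sign of $\Delta$, put

$$
\chi=-\frac QP,\qquad T=\frac EV,\qquad \rho=T\operatorname{Re}\chi=\frac{Gp}{|Z|^4},\qquad \vartheta=\frac{\operatorname{Im}\chi}{\operatorname{Re}\chi}.
$$

The profile is then $Y|1-Y\chi|^2=T$, so the sign of $\Delta$ depends only on $(\chi,T)$.

**Lemma 2.** *If $\vartheta^2<\rho<4/27$, then $\Delta>0$. If $\rho\le0$ or $\rho\geq1$, then $\Delta<0$.*

*Proof.* In the first case put $y=Y\operatorname{Re}\chi$. The equation becomes $y[(1-y)^2+\vartheta^2y^2]=\rho$. Its left side equals $0$ at $y=0$, is at least $4/27$ at $y=1/3$, equals $\vartheta^2$ at $y=1$, and tends to infinity. So there are three roots.

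If $\rho\le0$, then $G=0$ or $p\le0$, and the bracket in (5) is negative. If $p>0$ and $\Delta\geq0$, then $3q^2\le p^2$ and $\beta\le p^3$. Hence $\frac{27}2G\le5p^3$, which gives $\rho<1$. ∎

## 4 Global view of the amplitude profiles

### 4.1 Bifurcation set

The bifurcation set $\mathcal M$ consists of the parameters of (1) for which $L=L_X=L_Y=0$ has a solution with $X>0$.

**Theorem 1.** *The parameters belong to $\mathcal M$ if and only if one of the following holds at some $X>0$:*

$$
\text{(i)}\quad \alpha\neq0,\ \ \Delta=\Delta'=0;\qquad\qquad \text{(ii)}\quad \alpha=0,\ \ \Delta=\Delta'=\Delta''=0 .
$$

*In case (i) the singular point is an isolated point if $\Delta''<0$ and a self-intersection if $\Delta''>0$.*

*Proof.* A multiple root exists exactly when $\Delta=0$. If $\alpha\ne0$, then $w\neq0$, and (6) shows that $L_X=0$ is equivalent to $\Delta'=0$. Factoring out the simple root, we can write the curve locally as $(w-m(X))^2=c(X)\Delta(X)$ with $c>0$. This gives the types.

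If $\alpha=0$, then $w=\beta=0$, and $\Delta'=0$ automatically. By (6), $L_X=0$ means $\beta'=0$. Since $(\alpha^3-\beta^2)''=-2\beta'^2$ at this point, that is equivalent to $\Delta''=0$. ∎

For the effective equation $p=1+X$ and $q^2=h^2X$. Thus $\Delta=-\frac1{16}XW^2f$, where

$$
f=64h^2(p^2+h^2X)^2W^2-64gXp(p^2+9h^2X)W+432g^2X^3 \tag{7}
$$

is the polynomial of degree eight used in [1]. The condition imposed there, vanishing of the resultant of $f$ and $f'$, is necessary but not sufficient. It also admits negative and complex multiple roots. It further admits the nonsingular points with $\alpha=\beta=0$, $\beta'\neq0$, which are the hysteresis points of singularity theory [13].

### 4.2 Numbers of jumps and isolas

Let $J_n$ and $I_n$ be the largest numbers of jump points and of isolas among all systems (1) with $n$ degrees of freedom.

**Theorem 2.**

**(a)** *$J_n=8n-3$ for every $n\geq1$. The maximum is attained with diagonal $M$, $C$, $K$, with $K$ positive definite and $C$ arbitrarily small.*

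**(b)** *$I_1=1$, and $3n-1\le I_n\le4n-3$ for $n\geq2$. In particular, $I_2=5$.*

**(c)** *With a single force of constant amplitude, at least $8n-11$ jump points occur for $n\geq2$, and at least $3n-4$ isolas occur for $n\geq3$.*

Up to a common factor, $P$, $Q$ and $N$ have only $6n$ coefficients. For $n\ge2$ this is fewer than the number of roots in (a), so a count of parameters would not predict that the bound is attained.

*Proof of the upper bounds.* The inequality $J_n\le8n-3$ follows from (5).

For isolas we use two classical facts.

- A generic polynomial with a given two-dimensional Newton polygon defines an irreducible curve. Its genus is the number of interior lattice points of the polygon [14].
- A smooth projective real curve of genus $\mathsf g$ has at most $\mathsf g+1$ real components. This is Harnack's inequality [15].

The exponents of $L$ lie in the polygon with vertices

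$$
(0,0),\quad(2n,0),\quad(2n,1),\quad(2n-2,3),\quad(0,3).
$$

This polygon has $(2n-1)+(2n-2)=4n-3$ interior lattice points. Perturb $L$ slightly to a generic real polynomial with this Newton polygon. Every isola persists as a separate oval, and the perturbed curve has at most $4n-2$ real components.

The perturbed polynomial is cubic in $Y$, so it has a real root for every large $X$. At least one component is therefore not among these ovals, and $I_n\le4n-3$. ∎

The lower bounds are proved in Sections 5.1–5.3.

### 4.3 The vibration absorber

The special form of (3) leads to smaller bounds.

**Theorem 3.** *The profile of the exact absorber equation has at most eight jump points. For every sufficiently small $\kappa>0$, eight are attained. The profile of the effective equation has at most six jump points, and six are attained.*

*Proof of the upper bounds.* The exact equation is treated in Appendix B.

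For the effective equation, $f$ is positive at $X=0$ and for large $|X|$. Choose $X_0\in(-1,0)$ with $p^2+h^2X_0=0$. Then

$$
f(X_0)=512gX_0p^3W(X_0)+432g^2X_0^3,
$$

which is negative if $W(X_0)\geq0$. If $W(X_0)<0$, then $W$ has a negative zero, and there $f=432g^2X^3<0$. In both cases $f$ has at least two negative roots, and so at most six positive ones. ∎

Attainment is shown in Section 5.4.

## 5 Examples of extremal amplitude profiles

Both main constructions add one oscillator at a time, on a much smaller frequency scale than its predecessors. This is in the spirit of the gluing methods for real algebraic curves [16]. The additional difficulty here is that every curve must come from a system with positive damping.

### 5.1 Profiles with $8n-3$ jump points

Take $M=I$, $K=\operatorname{diag}(k_1,\dots,k_n)$ and, temporarily, $C=\operatorname{diag}(h,0,\dots,0)$. Let $b_1=1$ and $k_1=\frac12$. Then

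$$
\chi=\frac1{X-\frac12-ih\Omega}+\sum_{j=2}^n\frac{b_j^2}{X-k_j}.
$$

Thus $\operatorname{Im}\chi>0$, and Lemma 2 applies wherever $P\neq0$. We construct by induction the numbers $k_j$, $b_j$ and a polynomial $E$ of degree $2n$ with two properties.

1. There are $8n-2$ positive test points, with $P\neq0$, at which the signs of $\Delta$ alternate.
2. One test point is $X=1$, and $E$ has a zero of order exactly two there. In particular, $\Delta(1)<0$.

**The first oscillator.** Take $E=4(X-1)^2$. As $h\to0$ we have $\vartheta\to0$ and $\rho\to4(X-1)^2/(X-\frac12)^3$ at each of the following points.

| $X$ | $1/4$ | $19/20$ | $1$ | $21/20$ | $2$ | $30$ |
|---|---|---|---|---|---|---|
| limit of $\rho$ | $<0$ | $\approx0.11$ | $0$ | $\approx0.06$ | $\approx1.19$ | $\approx0.13$ |
| sign of $\Delta$ | $-$ | $+$ | $-$ | $+$ | $-$ | $+$ |

The signs follow from Lemma 2 for every small $h>0$. Fix such an $h$.

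**Adding an oscillator.** Put $x=X-1$. Add a mode with $k_j=1-\varepsilon^{10}$ and $b_j^2=\varepsilon$, and multiply $E$ by $(x-\varepsilon^4)^2$. The new functions are

$$
\tilde\chi=\chi+\frac{\varepsilon}{x+\varepsilon^{10}},\qquad \tilde T=T\,\frac{(x-\varepsilon^4)^2}{(x+\varepsilon^{10})^2}. \tag{8}
$$

At every old test point other than $x=0$, they tend to the old values as $\varepsilon\to0$. The signs at those points are therefore retained.

Near $x=0$, $\chi$ is regular, $\operatorname{Im}\chi$ is of order one, and $T$ is of order $x^2$. Eq. (8) gives the following orders of magnitude for the new system, up to positive constant factors.

| $x$ | $\operatorname{Re}\tilde\chi$ | $\rho$ | $\vartheta^2$ | sign of $\Delta$ |
|---|---|---|---|---|
| $-\varepsilon^2$ | $-\varepsilon^{-1}$ | $<0$ | | $-$ |
| $-\varepsilon^{11}$ | $\varepsilon^{-9}$ | $\varepsilon$ | $\varepsilon^{18}$ | $+$ |
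| $0$ | | $0$ | | $-$ |
| $\varepsilon^{11}$ | $\varepsilon^{-9}$ | $\varepsilon$ | $\varepsilon^{18}$ | $+$ |
| $\varepsilon^{10}$ | $\varepsilon^{-9}$ | $\varepsilon^{-1}$ | | $-$ |
| $\varepsilon^4/2$ | $\varepsilon^{-3}$ | $\varepsilon^5$ | $\varepsilon^6$ | $+$ |
| $\varepsilon^4$ | | $0$ | | $-$ |
| $2\varepsilon^4$ | $\varepsilon^{-3}$ | $\varepsilon^5$ | $\varepsilon^6$ | $+$ |
| $\varepsilon$ | | | | $-$ |

The first eight signs follow from Lemma 2. At $x=\varepsilon$, $\tilde\chi$ tends to the nonreal number $\chi|_{x=0}+1$ and $\tilde T$ tends to zero. The last sign follows by continuity from the case $T=0$.

One negative test point has been replaced by nine alternating ones, and property 2 still holds. This completes the induction.

Finally, give the modes $j\geq2$ a small positive damping. The signs at the test points do not change. The factors $s^2+c_js+k_j$ of $P$ are underdamped and have distinct $k_j$, and all $b_j\neq0$. Hence $P$ and $Q$ are coprime, and Lemma 1 realizes $E$.

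The polynomial $\Delta$ has degree at most $8n-3$ and changes sign $8n-3$ times on the positive axis. All its roots are therefore positive and simple. This proves Theorem 2(a).

### 5.2 Profiles with $3n-1$ isolas

We take $M=I$ and $\mathbf b=\mathbf e_1$, and we couple each new coordinate only to the first one.

**Step 1: the first oscillator.** Let

$$
Z=s^2+hs-1,\qquad h^2=\tfrac32,\qquad E=\tfrac1{81}(121X^2+81X+2).
$$

With $v=X-2$, Eq. (4) gives

$$
\alpha=v\left(v+\tfrac32\right),\qquad \beta=-v\left(v^2+\tfrac73v+\tfrac13\right),
$$

$$
\alpha^3-\beta^2=-\tfrac1{72}\,v^2\,(12v^3-46v^2-131v+8).
$$

The last cubic is positive at $v=0$ and negative at $v=1$, so it has two simple positive roots. Since $\beta<0$ for $v>0$, these roots bound a window $(uu)$. This proves $I_1=1$.

Now multiply $E$ by a number slightly larger than one. The window $(uu)$ persists. The zero of $\beta$ at $X=2$ moves to a point $X_1>2$, where $\alpha=\delta^2>0$ is as small as we please. Since $\Delta(X_1)>0$, the double root of $\Delta$ at $X=2$ splits into two simple real roots. They bound a window $(\ell u)$, because $\beta$ is decreasing there. At $X_1$ the pair $(Z,G)$ is close to $(Z_*,G_*)=(-3+i\sqrt3,\,8)$.

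**Step 2: inserting a loop.** Suppose that $X_1=\Omega_1^2$ lies inside a window of the current system. Add a coordinate $j$ with

$$
D_{jj}=s^2+\varepsilon s+X_1,\qquad D_{1j}=D_{j1}=\sqrt\varepsilon\,(k+cs),\qquad k,c\in\mathbb R .
$$

Put $x=(X-X_1)/(\varepsilon\Omega_1)$. Multiply $E$ by $\varepsilon^2X_1B(x)$, where $B$ is a positive monic quadratic. Taking the Schur complement, we obtain

$$
\tilde Z=Z+\frac{(k+ic\Omega)^2}{\Omega_1\,(x-i\Omega/\Omega_1)},\qquad \tilde G=G\,\frac{B(x)}{x^2+X/X_1}.
$$

Let $\varepsilon\to0$. On compact sets of positive $X\neq X_1$, the pair $(\tilde Z,\tilde G)$ tends to $(Z,G)$ together with its derivative. On compact sets of $x$ it tends, again with its derivative, to the closed loop

$$
\left(Z(X_1)+\frac{\lambda}{x-i},\ \ G(X_1)\frac{B(x)}{x^2+1}\right),\qquad \lambda=\frac{(k+ic\Omega_1)^2}{\Omega_1}. \tag{9}
$$

In the intermediate range, where $|x|$ is large and $|X-X_1|$ is small, the pair stays near $(Z(X_1),G(X_1))$. Hence $\Delta>0$ throughout that range.

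Suppose that $\alpha^3-\beta^2$ has only simple zeros along the loop (9). Then, for small $\varepsilon$, the new system keeps the old windows, except that the letters met along the loop are inserted at $X_1$.

The number $\lambda$ can be any complex number, and $c^2\le|\lambda|/\Omega_1$. The damping matrix is positive definite as long as the sum of $c^2$ over the added coordinates is less than $h$.

**Step 3: small loops.** Suppose that at $X_1$ we have $\beta=0$ and $\alpha=\delta^2$, with $\delta$ small and $(Z,G)$ near $(Z_*,G_*)$.

Put $x=-\cot(\psi/2)$. The functions $(c_1x+c_2)/(1+x^2)$ form the space $\mathcal T$ of trigonometric polynomials of degree one in $\psi$ that vanish at $\psi=0$. Fix any $\xi,\eta$ with $\xi-1\in\mathcal T$ and $\eta\in\mathcal T$. Such pairs describe all ellipses and all doubly traversed segments starting at $(1,0)$, in either direction.

The gradient of $\alpha$ with respect to $Z$ is nonzero near $Z_*$. We can therefore choose $\lambda=O(\delta^2)$ so that the linearized increment of $\alpha$ along (9) is $\delta^2(\xi-1)$.

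The resulting linearized increment of $\beta$ lies in $\mathcal T$. The function $B/(1+x^2)-1$ can be any small element of $\mathcal T$, and $\beta$ is affine in $G$ with nonzero slope. So we can choose $B$, within $O(\delta^2)$ of $1+x^2$, to make the total linearized increment of $\beta$ equal to $\delta^3\eta$. Along the loop we then have

$$
\alpha=\delta^2\xi+O(\delta^4),\qquad\beta=\delta^3\eta+O(\delta^4),
$$

uniformly in $\psi$ and with derivatives.

If the zeros of $\xi^3-\eta^2$ are simple and $\delta$ is small, the inserted letters can be read from these zeros. A zero gives $\ell$ where $\eta>0$ and $u$ where $\eta<0$.

**Step 4: two model loops.** For the *first loop* take $\eta=-3(\xi-1)$. Let $\xi$ go from $1$ down to $\frac12$, up to $7$, and back to $1$. The cubic $\xi^3-9(\xi-1)^2$ has the signs $-,+,-,+$ at $\xi=\frac12,1,2,7$. The letters met are therefore $\ell,\ell,u,u,u,u$, and the insertion acts as

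$$
(\ell u)\ \longrightarrow\ (\ell\ell)(\ell u)(uu)(uu). \tag{10}
$$

This adds three isolas. The new window $(\ell u)$ contains a point with $\beta=0$. At that point $0<\alpha=O(\delta^2)$, and $(Z,G)$ is within $O(\delta^2)$ of its value at $X_1$. Step 3 can thus be applied again.

For the *second loop*, parametrize the curve $\xi^3=\eta^2$ by $(\xi,\eta)=(t^2,t^3)$. A sextic in $t$ with no linear term is the restriction of a conic to this curve. For example,

$$
(t-1)^5\left(t+\tfrac15\right)=\eta^2-\tfrac{24}5\xi\eta+9\xi^2-8\eta+3\xi-\tfrac15 .
$$

The quadratic part is positive definite, since $(24/5)^2<36$.

Choose five distinct roots $t_1,\dots,t_5$ near $1$. Determine $t_6$, near $-\frac15$, by $\sum1/t_i=0$. The product $\prod(t-t_i)$ has no linear term, so it defines an ellipse. This ellipse crosses $\xi^3=\eta^2$ transversally in exactly six points, five with $\eta>0$ and one with $\eta<0$.

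Of the three arcs of the ellipse on which $\xi^3>\eta^2$, two have ends $\ell,\ell$. The third has ends $u,\ell$, so it contains a point with $\eta=0$ and $\xi>0$. A scaling $(\xi,\eta)\mapsto(\sigma^2\xi,\sigma^3\eta)$ with $\sigma>0$ moves this point to $(1,0)$. Start there and leave the arc through its end $\ell$. The insertion acts as

$$
(\ell u)\ \longrightarrow\ (\ell\ell)(\ell\ell)(\ell\ell)(uu), \tag{11}
$$

which adds four isolas.

**Step 5: the count.** Fix $n\geq2$. Apply (10) $n-2$ times and then (11) once. If the initial $\delta$ is small enough, all these steps are permitted and $C$ remains positive definite. The number of isolas obtained is at least

$$
1+3(n-2)+4=3n-1 .
$$

The polynomial $E$ has degree $2n$ and is positive for $X\geq0$. A small change of $(M,C,K)$ makes $P$ and $Q$ coprime and preserves these windows. Lemma 1 then realizes $E$. This proves Theorem 2(b).

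### 5.3 A single force of constant amplitude

The excitation in (1) can be produced by one extra oscillator acting as a shaker. Consider

$$
\tilde D=\begin{pmatrix}D&-\mathbf f\\-\mathbf f^T&\Lambda s^2+\Lambda s+\Lambda^2\end{pmatrix},\qquad \tilde{\mathbf b}=\begin{pmatrix}\mathbf b\\0\end{pmatrix},
$$

with the force $\Lambda^2\cos\Omega\tau$ applied to the last coordinate only. For large $\Lambda$ the mass and damping matrices are positive definite.

Block elimination gives $\tilde N=\Lambda^2N$. It also gives $\tilde P/\Lambda^2\to P$ and $\tilde Q/\Lambda^2\to Q$ coefficientwise as $\Lambda\to\infty$. Jump points and isolas therefore persist. Applying this to the examples above with $n-1$ degrees of freedom proves Theorem 2(c).

### 5.4 An absorber with eight jump points

In (3) take $a=500$ and $g=2\cdot10^6$. As $h,H\to0$ at a fixed $X\ne a$ where the limiting $p$ is nonzero, we have $\vartheta\to0$ and

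$$
\rho\to\frac{gX^2}{(a-X)^2p^3},\qquad p=1+X+\frac{\kappa aX}{a-X}.
$$

For $\kappa=0$ the limits are as follows.

| $X$ | $0.1$ | $2$ | $250$ | $499$ | $1000$ |
|---|---|---|---|---|---|
| limit of $\rho$ | $\approx0.06$ | $\approx1.19$ | $\approx0.13$ | $>10^3$ | $\approx0.008$ |
| sign of $\Delta$ | $+$ | $-$ | $+$ | $-$ | $+$ |

For $h,H>0$, Eq. (5) shows that $\Delta$ is negative both for small and for large $X>0$. So the effective equation has six sign changes when $h$ and $H$ are small.

Now fix a small $\kappa>0$. The five signs in the table persist. In addition, the limit of $\rho$ tends to $0^+$ as $X\uparrow500$, and it is negative just above $500$. This inserts the signs $+,-$ between $X=499$ and $X=1000$. For small $h,H$ there are therefore eight sign changes.

The upper bounds of Section 4.3 and Appendix B count roots with multiplicity, so all these roots are simple. This completes the proof of Theorem 3.

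## 6 Summary and discussion

We have described the bifurcation set for any number of oscillators with one cubic spring, without the effective approximation of [1]. We have also bounded the shapes that the profiles can take.

The largest number of jump points is exactly $8n-3$. Two coupled oscillators can have thirteen jump points, or five isolas, and never more. For the vibration absorber, the exact equation has profiles with eight jump points at arbitrarily small mass ratios. The effective equation cannot reproduce these profiles for any choice of its parameters.

Two questions remain open. For $n\geq3$ we have not determined $I_n$ within the range from $3n-1$ to $4n-3$. For forces of constant amplitude, the largest number of jump points is located only between $8n-11$ and $8n-3$.

All the theorems concern the first-order amplitude profile, as in [1]. They make no claim about higher harmonics or about the stability of the branches.

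## Appendix A. Proof of Lemma 1

A real polynomial that is nonnegative for $X\geq0$ is a nonnegative constant times a product of factors of two kinds. These are $X+\sigma^2$ and $(X-\mu)(X-\bar\mu)$, with $\sigma$ real and $\mu$ complex. At $s=i\Omega$,

$$
X+\sigma^2=|s+\sigma|^2,\qquad (X-\mu)(X-\bar\mu)=\left|s^2+\sqrt{2(|\mu|-\operatorname{Re}\mu)}\;s+|\mu|\right|^2 .
$$

It therefore suffices to realize every real polynomial $N$ of degree at most $2n$.

Let $\pi(s)$ be a real polynomial. Since $M$ is invertible, division gives $\pi\mathbf b=D\mathbf e+\mathbf f$, with polynomial vectors $\mathbf e,\mathbf f$ and $\deg\mathbf f\le1$. The corresponding $N$ equals $\pi Q-P\,\mathbf b^T\mathbf e$ and has degree less than $2n$. As $Q$ is invertible modulo $P$, every polynomial of degree less than $2n$ is obtained in this way. The choice $\mathbf f=D\mathbf e_0$, with $\mathbf e_0$ constant and $\mathbf b^T\mathbf e_0=1$, gives $N=P$. Linearity completes the first assertion.

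For the second assertion, choose coordinates in which all $b_j\neq0$. If $D$ is diagonal with pairwise coprime entries, then $P$ and $Q$ are coprime. Their resultant is thus a nonzero polynomial in the entries of $M,C,K$, and it is nonzero on a dense set. ∎

## Appendix B. The absorber has at most eight jump points

For (3) we have $R=hW+\kappa HX^2$. By (5), $\Delta/X$ has degree twelve, with negative leading coefficient and negative constant term. Counted with multiplicity, its numbers of positive roots and of negative roots are both even.

Put $X=-s^2$, so that the half-plane $\operatorname{Re}s>0$ corresponds to $X\in\mathbb C\setminus[0,\infty)$. Then

$$
L=Y\,\big(P(s)+YQ(s)\big)\big(P(-s)+YQ(-s)\big)-gs^4 . \tag{12}
$$

We regard the three roots as points of the Riemann sphere. For $s\ne0$ with $\operatorname{Re}s\ge0$, the function $Z(s)$ is finite, and no root equals $0$ or $-Z(s)$.

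**There are two negative roots.** Near $s=0$ we have $Z(s)=-1+hs+O(s^2)$. For small $s>0$, two roots of (12) lie in the interval $(0,-Z(s))$. The third is

$$
Y_3=-Z(-s)+O(s^3),
$$

and it lies outside this interval.

As $s$ grows, $Z(s)$ reaches zero, so the interval shrinks to a point. No root can reach its ends. The two trapped roots must therefore collide earlier, and at the first collision $s=s_1$ the root $Y_3$ is still simple. So $\Delta$ has a negative root, and by parity it has at least two.

Suppose now that $\Delta$ has more than eight positive roots. Then it has ten positive roots, two negative roots and no nonreal ones. We derive a contradiction.

**The root $Y_3$ is single-valued.** The only zeros of $\Delta(-s^2)$ in the half-plane are two real points $s_1\le s_2$.

If $s_1<s_2$, both zeros are simple, and $Y_3$ is the only real root between them. It is still simple at $s_2$. Otherwise, by conjugation, all three roots would coincide there, and $\Delta$ would have a multiple zero.

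In either case $Y_3$ is simple along $(0,s_2]$, so the monodromy fixes it. It is therefore meromorphic in the half-plane. Consequently

$$
t(s)=\frac{Y_3(s)+Z(s)}{Y_3(s)}
$$

is holomorphic and zero-free there. It extends continuously, without zeros, to the imaginary axis minus the origin. Near $s=0$ we have $t\sim2hs$, so $t>0$ on the whole positive real axis.

**Behaviour at infinity.** For large $s$ we have $Z=s^2+h_1s+O(1)$, where $h_1=h+\kappa H$. The three roots of (12) are close to $0$, $-Z(s)$ and $-Z(-s)$. They would give, respectively,

$$
t\sim\frac{s^6}{g},\qquad t\sim-\frac{g}{2h_1s^5},\qquad t\sim-\frac{2h_1}{s}.
$$

Positivity leaves only the first case, in which $Y_3\sim gs^{-4}$. Take the continuous branch of $\arg t$ that vanishes on the positive real axis. Then

$$
\arg t(i\Omega)\to\frac\pi2\quad(\Omega\to0),\qquad \arg t(i\Omega)\to3\pi\quad(\Omega\to\infty). \tag{13}
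$$

**Behaviour on the imaginary axis.** For $\Omega>0$, every complex root satisfies

$$
Y(Y+Z)(Y+\bar Z)=G>0 .
$$

Real roots are positive, so $Y\notin(-\infty,0]$.

If $r=Y+Z$ is real, then $r(r+p-iq)(r-2iq)=G$. The imaginary part gives $p=-3r/2$. The real part then gives $-r(r^2/2+2q^2)=G$, so $r<0$. Thus $Y+Z\notin[0,\infty)$.

We may therefore choose continuous arguments

$$
\arg Y_3\in(-\pi,\pi),\qquad \arg(Y_3+Z)\in(0,2\pi)
$$

along the entire positive imaginary axis. Their difference $\arg(Y_3+Z)-\arg Y_3$ is a continuous argument of $t$. It tends to $\pi/2$ as $\Omega\to0$, so it is the branch in (13).

As $\Omega\to\infty$, however, $Y_3\sim g\Omega^{-4}$ and $Y_3+Z\sim-\Omega^2$. The difference tends to $\pi$, which contradicts (13). Hence $\Delta$ has at most eight positive roots. ∎
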